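\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\pen}{\textnormal{\bfseries pen}}
\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\mscr}[1]{\mathscr{#1}}
\newcommand{\mcal}[1]{\mathcal{#1}}
\newcommand{\mbb}[1]{\mathbb{#1}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\qb}{\overline{q}}
\newcommand{\Qb}{\overline{Q}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\title{A Short Proof of the Deviation Bound for $\rho$-Estimators in Finite Mixture Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ independent observations and a model of finite mixtures whose components have densities in VC-subgraph classes. Lecestre proved an exponential deviation bound for the Hellinger loss of $\rho$-estimators on such a model. We give a short proof of this result in which the only external ingredient is Sauer's lemma. We round the weights and the likelihood ratios of the components upwards, count the possible outcomes, and symmetrize once. The argument gives smaller constants and shows that the mixing weights need not be bounded from below. With a union bound, it also gives the oracle inequality for the penalized estimator.
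\end{abstract}

\section{Introduction}
A finite mixture model is a set of distributions
\begin{equation}
\label{eq:mixture}
\sum_{k=1}^K w_k F_k,
\end{equation}
where each $F_k$ ranges over a given class and $w$ ranges over the simplex $\mcal{W}_K=\{w\in[0,1]^K;\ w_1+\dots+w_K=1\}$. The likelihood is often unbounded on such a model, and its maximizer, when there is one, is sensitive to outliers. The $\rho$-estimators of Baraud, Birg\'e \& Sart \cite{BBS} and Baraud \& Birg\'e \cite{BB} avoid both difficulties by replacing the logarithm of the likelihood ratio with a bounded function of this ratio.

Lecestre \cite{Lecestre} studied these estimators when the densities of the $F_k$ belong to VC-subgraph classes and the weights are at least some $\delta>0$. His main result (Theorem 1; our references are to the arXiv version of July 2021) bounds the Hellinger loss by an approximation term plus a term proportional, up to logarithms, to the sum of the VC-indices. Its proof has three stages. A series of Lipschitz estimates, with constants $\delta^{-1/2}$ and $\delta^{-1}$, reduces the uniform entropy of the mixture model to that of its components. A chaining bound of Baraud \& Chen \cite{BC} turns the entropy into a bound on the $\rho$-dimension. The general theorem of \cite{BB}, which rests on Talagrand's concentration inequality and on peeling, then gives the result.

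More direct arguments are known under stronger assumptions. Portier \cite{Portier} proves relative deviation inequalities for VC-subgraph classes without chaining or concentration. Compton \& Li \cite{CL} give an elementary analysis of a different estimator, with Hellinger guarantees up to logarithmic factors, when the level sets of the likelihood ratios form a VC class. These assumptions do not pass from the components to their mixtures, as Example \ref{ex:not_vc} shows.

The purpose of this paper is to prove Lecestre's theorem without any of the three stages above. We compare all the mixtures with a fixed density $\qb$. In the ratio $\sum_k w_k (f_k/\qb)$ we round every factor up to a grid, and we give the test function its maximal value wherever some $f_k/\qb$ is too large. After rounding, a component is described on a sample by its position relative to finitely many points, so Sauer's lemma counts the rounded test functions. They dominate the original ones, and their expectations are hardly larger, because a probability density can be much larger than $\qb$ only on a set of small probability under $\qb$. No lower bound on the weights is involved. A single symmetrization finishes the proof. The constants $300$, $8.8\times10^5$ and $5014$ of \cite{Lecestre} become $170$, $1800$ and $210$, and the term $\log(1/\delta)$ disappears.

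The new step is this one-sided rounding (Lemma \ref{lem:rounding}). The other ideas are known, and we prove them in the form we need. Combining quantization with Sauer's lemma is the usual way to bound covering numbers by the pseudo-dimension, see Anthony \& Bartlett \cite[Chapter 12]{AB}. Lemma \ref{lem:symmetrization} is the ghost sample argument of Vapnik \& Chervonenkis \cite{VC} with a quadratic offset, as in Liang \emph{et al} \cite{LRS} and Zhivotovskiy \& Hanneke \cite{ZH}; see Catoni \cite{Catoni} and Kanade \emph{et al} \cite{KRV} for related bounds on Laplace transforms. Lemma \ref{lem:moments} is a variant of Proposition 3 of \cite{BB}, and the passage from a uniform bound on the tests to a bound on the estimator also comes from that paper.

Section \ref{sec:framework} sets the notation and the assumptions. Section \ref{sec:single} defines the estimator and states the deviation bound, and Section \ref{sec:selection} treats model selection. The main results are proved in Appendix \ref{app:main} and the lemmas in Appendix \ref{app:lemmas}.

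\section{The statistical framework}
\label{sec:framework}
The data $\mbf{X}=(X_1,\dots,X_n)$ are independent, with values in a measurable space $(\mscr{X},\mcal{X})$ and arbitrary marginal distributions $P_1^*,\dots,P_n^*$. We write $\mbf{P}^*$ for their joint distribution. The Hellinger distance is given by $h^2(P,Q)=\frac12\int(\sqrt{dP}-\sqrt{dQ})^2$. For a distribution $Q$ and a set of distributions $\mscr{Q}$, we put
\[
H(Q)=\mbf{h}^2\left(\mbf{P}^*,Q^{\otimes n}\right)=\sum_{i=1}^n h^2(P_i^*,Q)
\qquad\text{and}\qquad
H(\mscr{Q})=\inf_{Q\in\mscr{Q}}H(Q).
\]

We fix a $\sigma$-finite measure $\mu$, which need not dominate the $P_i^*$. A density is a measurable function $q:\mscr{X}\to[0,\infty)$ with $\int q\,d\mu=1$, and the matching capital letter denotes the distribution $Q=q\cdot\mu$. Given $K\geq1$ and classes of densities $\overline{\mcal{F}}_1,\dots,\overline{\mcal{F}}_K$, the emission models are $\overline{\mscr{F}}_k=\{f\cdot\mu;\ f\in\overline{\mcal{F}}_k\}$. The mixture model $\mscr{Q}_K$ consists of the distributions (\ref{eq:mixture}) with $w\in\mcal{W}_K$ and $F_k\in\overline{\mscr{F}}_k$ for all $k$. Our assumptions are those of \cite{Lecestre}.

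\begin{assumption}
\label{hyp:countable}
Each $\overline{\mscr{F}}_k$ has a countable subset $\mscr{F}_k$ which is dense for $h$.
\end{assumption}

\begin{assumption}
\label{hyp:vc}
Each $\overline{\mcal{F}}_k$ is VC-subgraph, with VC-index at most an integer $V_k\geq1$.
\end{assumption}

A family of sets shatters a finite set $J$ if every subset of $J$ is the intersection of $J$ with a member of the family. We use Assumption \ref{hyp:vc} only through the fact that the subgraphs $\{(x,u)\in\mscr{X}\times\mbb{R};\ f(x)>u\}$, $f\in\overline{\mcal{F}}_k$, shatter no set of more than $V_k$ points. With $\log_+=\max(\log,0)$, we set
\begin{equation}
\label{eq:D}
\Vb=V_1+\dots+V_K
\qquad\text{and}\qquad
D=\Vb\left[\log(4K)+\log_+\left(n/\Vb\right)\right].
\end{equation}
Note that $K\leq\Vb\leq D$. The following is the only result that we use without proof.

\medskip
\noindent\textbf{Sauer's lemma} (\cite{Sauer}, see also \cite[Chapter 3]{AB})\textbf{.} \emph{Let $1\leq d\leq m$ be integers and let $I$ be a set with at most $m$ elements. A family of subsets of $I$ which shatters no set of more than $d$ elements has at most $\sum_{l=0}^d\binom{m}{l}\leq(em/d)^d$ members.}
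\medskip

It cannot be applied directly to the mixture densities, even with fixed weights.

\begin{example}
\label{ex:not_vc}
Let $\mu$ be the Lebesgue measure on $[0,2)$, and let $(A_j)_{j\geq1}$ enumerate the finite unions of subintervals of $[0,1)$ with rational endpoints. On $[0,1)$, set $f_{1,j}=2^{-j}(1+\mbf{1}_{A_j})$ and $f_{2,j}=1-2^{-j}$. Extend each function to $[1,2)$ by the constant that makes it a density. The classes $\{f_{1,j};\ j\geq1\}$ and $\{f_{2,j};\ j\geq1\}$ are totally ordered on each half of $[0,2)$, so their subgraphs shatter no three points. On $[0,1)$, however, $(f_{1,j}+f_{2,j})/2$ exceeds $1/2$ exactly on $A_j$. Hence the mixtures do not form a VC-subgraph class.
\end{example}

\section{Estimation on a single mixture model}
\label{sec:single}
\subsection{Construction of the estimator}
Let $\mscr{Q}$ be a nonempty countable subset of $\mscr{Q}_K$. We choose any version of the density of each of its elements and call $\mcal{Q}$ the resulting set. Let $\psi(x)=(x-1)/(x+1)$ for $x\geq0$ and $\psi(+\infty)=1$. For two densities $q,q'$, define
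\[
\mbf{T}(\mbf{X},q,q')=\sum_{i=1}^n\psi\left(\sqrt{\frac{q'(X_i)}{q(X_i)}}\right),
\]
where $0/0=1$ and $a/0=+\infty$ for $a>0$. This statistic is antisymmetric in $(q,q')$. For $q\in\mcal{Q}$, let $\mbf{\Upsilon}(\mbf{X},q)=\sup_{q'\in\mcal{Q}}\mbf{T}(\mbf{X},q,q')$. A $\rho$-estimator on $\mscr{Q}$ is a measurable choice $\hat{P}$ of an element in the Hellinger closure of
\begin{equation}
\label{eq:E}
\mscr{E}(\mbf{X})=\left\{Q;\ q\in\mcal{Q},\ \mbf{\Upsilon}(\mbf{X},q)<\inf_{q'\in\mcal{Q}}\mbf{\Upsilon}(\mbf{X},q')+8.24\right\}.
\end{equation}
The estimator $\hat{P}_\delta$ of \cite{Lecestre} is obtained when $\mscr{Q}$ is
\[
\mscr{Q}_{K,\delta}=\left\{\sum_{k=1}^Kw_kF_k;\ w\in\mcal{W}_K\cap\mbb{Q}^K,\ \min_kw_k\geq\delta,\ F_k\in\mscr{F}_k\right\},
\]
with $0<\delta\leq1/K$. We also allow $\delta=0$.

\subsection{The performance of the estimator}
\begin{theorem}
\label{th:single}
Let Assumption \ref{hyp:vc} hold and let $\xi>0$. With probability at least $1-e^{-\xi}$, any $\rho$-estimator $\hat{P}$ on a countable set $\mscr{Q}\subset\mscr{Q}_K$ satisfies
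\begin{equation}
\label{eq:single}
H(\hat{P})\leq170\,H(\mscr{Q})+1800\,D+210\,\xi+42.
\end{equation}
If Assumption \ref{hyp:countable} also holds and $\delta\in[0,1/K]$, then, with the same probability,
\begin{equation}
\label{eq:single_delta}
H(\hat{P}_\delta)\leq170\left[H(\mscr{Q}_K)+n(K-1)\delta\right]+1800\,D+210\,\xi+42.
\end{equation}
\end{theorem}

Since $D$ does not depend on $\delta$, the bound is smallest for $\delta=0$, that is, for unconstrained weights. It contains the main theorem of \cite{Lecestre}, which reads as follows.

\begin{corollary}[Theorem 1 of \cite{Lecestre}]
\label{cor:lecestre}
Let Assumptions \ref{hyp:countable} and \ref{hyp:vc} hold, and let $\delta\in(0,1/K]$ and $\xi>0$. Put $c_0=300$, $c_1=8.8\times10^5$, $c_2=5014$ and
\[
L=5.82+\log\left(\frac{(K+1)^2}{\delta}\right)+\log_+\left(\frac{n}{\Vb}\right).
\]
With probability at least $1-e^{-\xi}$,
\begin{equation}
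\label{eq:lecestre}
H(\hat{P}_\delta)\leq c_0\left[H(\mscr{Q}_K)+n(K-1)\delta\right]+c_1\Vb L+c_2(1.49+\xi).
\end{equation}
If $\delta=1$ for $K=1$ and $\delta=\frac{\Vb}{n(K-1)}\wedge\frac1K$ for $K\geq2$, then, with the same probability and for a universal constant $C>0$,
\begin{equation}
\label{eq:lecestre2}
C\,H(\hat{P}_\delta)\leq H(\mscr{Q}_K)+\Vb\left[1+\log\left(\frac{Kn}{\Vb\wedge n}\right)\right]+\xi.
\end{equation}
\end{corollary}

\section{Model selection}
\label{sec:selection}
Consider now a countable family of mixture models $\mscr{Q}(\theta)$, $\theta\in\Theta$. Each has its own number of components $K(\theta)$ and its own emission models, which satisfy Assumption \ref{hyp:vc}, and we define $\Vb(\theta)$ and $D(\theta)$ by (\ref{eq:D}). Let $\mscr{Q}$ be a nonempty countable subset of $\bigcup_\theta\mscr{Q}(\theta)$, with a set of densities $\mcal{Q}$. Given $\pen:\mcal{Q}\to[0,\infty)$, a penalized $\rho$-estimator is defined through (\ref{eq:E}) with
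\[
\mbf{\Upsilon}(\mbf{X},q)=\sup_{q'\in\mcal{Q}}\left[\mbf{T}(\mbf{X},q,q')-\pen(q')+\pen(q)\right].
\]

\begin{theorem}
\label{th:selection}
Let $\Delta:\Theta\to[0,\infty)$ satisfy $\sum_\theta e^{-\Delta(\theta)}\leq1$, and assume that
\begin{equation}
\label{eq:pen}
\pen(q)\geq\inf_{\theta;\,Q\in\mscr{Q}(\theta)}\left[180\,D(\theta)+21\,\Delta(\theta)\right]\qquad\text{for all }q\in\mcal{Q}.
\end{equation}
For every $\xi>0$, with probability at least $1-e^{-\xi}$, any penalized $\rho$-estimator $\hat{P}$ on $\mscr{Q}$ satisfies
\begin{equation}
\label{eq:selection}
H(\hat{P})\leq\inf_{q\in\mcal{Q}}\left[170\,H(Q)+10\,\pen(q)\right]+210\,\xi+42.
\end{equation}
\end{theorem}

This covers the general oracle inequality of \cite[Theorem 12]{Lecestre}. There, each model also satisfies Assumption \ref{hyp:countable} and comes with a number $\delta(\theta)\in(0,1/K(\theta)]$, and $\mscr{Q}$ is the union of the corresponding sets $\mscr{Q}_{K,\delta}$. With $L(\theta)$ as in Corollary \ref{cor:lecestre}, the penalty is
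\[
\pen(q)=\kappa\inf_{\theta;\,Q\in\mscr{Q}(\theta)}\left[\frac{818.1}{4.7}\,\Vb(\theta)L(\theta)+\Delta(\theta)\right],
\]
where $\kappa=280\sqrt2+74$ (see \cite{BB,BC}). Condition (\ref{eq:pen}) holds because $D(\theta)\leq\Vb(\theta)L(\theta)$ and $\kappa\geq21$. As $10\kappa<c_2$, inequality (\ref{eq:selection}) and Lemma \ref{lem:delta} below give the bound of \cite{Lecestre},
\begin{align*}
H(\hat{P})\leq\inf_{\theta\in\Theta}\Big\{&c_0\left[H(\mscr{Q}(\theta))+n(K(\theta)-1)\delta(\theta)\right]\\
&+c_2\left[174.1\,\Vb(\theta)L(\theta)+\Delta(\theta)\right]\Big\}+c_2(1.49+\xi).
\end{align*}

\appendix
\section{Main results}
\label{app:main}
Both theorems follow from one bound on the tests.

\begin{proposition}
\label{prop:tests}
Let Assumption \ref{hyp:vc} hold, let $\mcal{Q}$ be a countable set of densities of elements of $\mscr{Q}_K$, and let $\qb$ be any density. For every $\xi>0$, with probability at least $1-e^{-\xi}$,
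\[
\mbf{T}(\mbf{X},\qb,q)\leq17\,H(\Qb)-\tfrac15H(Q)+180\,D+21\,\xi\qquad\text{for all }q\in\mcal{Q}.
\]
\end{proposition}

\subsection*{Proof of Theorem \ref{th:single}}
Fix $\qb\in\mcal{Q}$ with $170\,H(\Qb)\leq170\,H(\mscr{Q})+0.8$ and put $R=17\,H(\Qb)+180\,D+21\,\xi$. On the event of Proposition \ref{prop:tests},
\begin{equation}
\label{eq:R}
\mbf{T}(\mbf{X},\qb,q)\leq R-\tfrac15H(Q)\qquad\text{for all }q\in\mcal{Q}.
\end{equation}
In particular $\mbf{\Upsilon}(\mbf{X},\qb)\leq R$. By antisymmetry, every $Q\in\mscr{E}(\mbf{X})$ then satisfies
\[
\tfrac15H(Q)-R\leq\mbf{T}(\mbf{X},q,\qb)\leq\mbf{\Upsilon}(\mbf{X},q)<\mbf{\Upsilon}(\mbf{X},\qb)+8.24\leq R+8.24.
\]
Thus $H\leq10R+41.2$ on $\mscr{E}(\mbf{X})$, and by continuity on its closure. This proves (\ref{eq:single}). Inequality (\ref{eq:single_delta}) follows from the next lemma, a version of \cite[Lemma 4]{Lecestre} for unequal marginals.

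\begin{lemma}
\label{lem:delta}
Under Assumption \ref{hyp:countable}, $H(\mscr{Q}_{K,\delta})\leq H(\mscr{Q}_K)+n(K-1)\delta$ for all $\delta\in[0,1/K]$.
\end{lemma}

\subsection*{Proof of Corollary \ref{cor:lecestre}}
Since $4K\leq(K+1)^2$, we have $D\leq\Vb L$, and (\ref{eq:single_delta}) implies (\ref{eq:lecestre}) term by term. For the stated choice of $\delta$ we have $n(K-1)\delta\leq\Vb$. Moreover $D=\Vb[\log4+\log(Kn/(\Vb\wedge n))]$ and $170+1800\log4+42<3000$. Hence (\ref{eq:single_delta}) gives (\ref{eq:lecestre2}) with $C=1/3000$.

\subsection*{Proof of Theorem \ref{th:selection}}
Fix $\qb\in\mcal{Q}$ attaining the infimum in (\ref{eq:selection}) up to $0.8$, and put $R=17\,H(\Qb)+\pen(\qb)+21\,\xi$. For each $\theta$, apply Proposition \ref{prop:tests} to $\{q\in\mcal{Q};\ Q\in\mscr{Q}(\theta)\}$ with $\xi+\Delta(\theta)$ in place of $\xi$. By a union bound and (\ref{eq:pen}), with probability at least $1-e^{-\xi}$,
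\[
\mbf{T}(\mbf{X},\qb,q)-\pen(q)+\pen(\qb)\leq R-\tfrac15H(Q)\qquad\text{for all }q\in\mcal{Q}.
\]
This is (\ref{eq:R}) for the penalized statistic, which is again antisymmetric. The lines following (\ref{eq:R}) give $H(\hat{P})\leq10R+41.2$, hence (\ref{eq:selection}).

\subsection*{Proof of Proposition \ref{prop:tests}}
Write $t_q=\psi(\sqrt{q/\qb})$, so that $\mbf{T}(\mbf{X},\qb,q)=\sum_it_q(X_i)$. We say that a class $\mcal{G}$ of functions on $\mscr{X}$ \emph{has at most $N$ traces} if, for all $x_1,\dots,x_{2n}\in\mscr{X}$, the vector $(g(x_1),\dots,g(x_{2n}))$ takes at most $N$ values as $g$ ranges over $\mcal{G}$. We need three lemmas.

\begin{lemma}
\label{lem:moments}
For every probability $P$ and every density $q$,
\[
\int\left(t_q+\tfrac18t_q^2\right)dP\leq7\,h^2(P,\Qb)-\tfrac15h^2(P,Q).
\]
\end{lemma}

\begin{lemma}
\label{lem:rounding}
There are measurable functions $g_q$, $q\in\mcal{Q}$, with $t_q\leq g_q\leq1$, such that $\{g_q;\ q\in\mcal{Q}\}$ has at most $e^{8D}$ traces and, for every probability $P$,
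\[
\int(g_q-t_q)\,dP\leq8\,h^2(P,\Qb)+7\,\Vb/n.
\]
\end{lemma}

\begin{lemma}
\label{lem:symmetrization}
Let $\mcal{G}$ be a countable class of measurable functions $\mscr{X}\to[-1,1]$ with at most $N$ traces. For every $\xi>0$, with probability at least $1-e^{-\xi}$,
\[
\sum_{i=1}^ng(X_i)\leq\sum_{i=1}^n\int\left(g+\tfrac18g^2\right)dP_i^*+21(\log N+\xi)\qquad\text{for all }g\in\mcal{G}.
\]
\end{lemma}

Apply Lemma \ref{lem:symmetrization} to the functions $g_q$. The map $u\mapsto u+u^2/8$ has slope at most $5/4$ on $[-1,1]$. Therefore, with probability at least $1-e^{-\xi}$, for all $q\in\mcal{Q}$,
\begin{align*}
\mbf{T}(\mbf{X},\qb,q)\leq\sum_{i=1}^ng_q(X_i)
&\leq\sum_{i=1}^n\int\left[t_q+\tfrac18t_q^2+\tfrac54(g_q-t_q)\right]dP_i^*+21(8D+\xi)\\
&\leq17\,H(\Qb)-\tfrac15H(Q)+\tfrac{35}{4}\Vb+168\,D+21\,\xi,
\end{align*}
by Lemmas \ref{lem:moments} and \ref{lem:rounding}. Since $\Vb\leq D$, the proposition follows.

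\section{Lemmas}
\label{app:lemmas}

\subsection*{Proof of Lemma \ref{lem:delta}}
Let $Q=\sum_kw_kF_k\in\mscr{Q}_K$ and $\eta=(K-1)\delta$. The weights $v_k=(1-K\delta)w_k+\delta$ sum to one and satisfy $v_k\geq\delta$ and $v_k\geq(1-\eta)w_k$. So $Q'=\sum_kv_kF_k\geq(1-\eta)Q$ and, for every probability $P$,
\[
1-h^2(P,Q')=\int\sqrt{dP\,dQ'}\geq\sqrt{1-\eta}\int\sqrt{dP\,dQ}\geq1-h^2(P,Q)-\eta.
\]
Hence $H(Q')\leq H(Q)+n\eta$. It remains to see that $Q'$ lies in the closure of $\mscr{Q}_{K,\delta}$. Rational points are dense in $\{v\in\mcal{W}_K;\ \min_kv_k\geq\delta\}$, which is either the point $(1/K,\dots,1/K)$ or a simplex of dimension $K-1$. Each $\mscr{F}_k$ is dense in $\overline{\mscr{F}}_k$. Finally, a mixture depends continuously on its weights and components in total variation, which defines the same topology as $h$.

\subsection*{Proof of Lemma \ref{lem:moments}}
We work in $L_2(\nu)$ with $\nu=P+\mu$. Let
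\[
s=\sqrt{dP/d\nu},\qquad a=\sqrt{\qb\,d\mu/d\nu},\qquad b=\sqrt{q\,d\mu/d\nu},
\]
and put $m=(a+b)/2$, $c=(b-a)/2$ and $d=s-m$. Then $|t_q|\leq1$ and $t_qm=c$ everywhere, and $\langle c,m\rangle=(\|b\|^2-\|a\|^2)/4=0$. Set
\[
x=h^2(P,\Qb)=\tfrac12\|d+c\|^2\qquad\text{and}\qquad y=h^2(P,Q)=\tfrac12\|d-c\|^2.
\]
We have $x-y=2\langle c,d\rangle$ and $x+y=\|c\|^2+\|d\|^2$, and the triangle inequality gives $\|d\|^2\leq\frac12(\sqrt x+\sqrt y)^2$. Since $s=m+d$,
\begin{align*}
\int t_q\,dP&=\langle c,m\rangle+2\langle c,d\rangle+\int t_qd^2\,d\nu\leq x-y+\tfrac12\left(\sqrt x+\sqrt y\right)^2,\\
\int t_q^2\,dP&=\|c+t_qd\|^2\leq2(x+y).
\end{align*}
The integral in the lemma is thus at most $\frac74x-\frac14y+\sqrt{xy}$, and $\sqrt{xy}\leq5x+y/20$.

\subsection*{Proof of Lemma \ref{lem:rounding}}
For each $q\in\mcal{Q}$, fix $w\in\mcal{W}_K$ and $f_k\in\overline{\mcal{F}}_k$ such that $q=\sum_kw_kf_k$ holds $\mu$-almost everywhere. Let $Z$ be the set of points at which $\qb$ vanishes or one of these countably many identities fails. It does not depend on $q$, and $\Qb(Z)=0$. Outside $Z$, put $r_k=f_k/\qb$. Let
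\[
M=\left\lceil Kn/\Vb\right\rceil
\qquad\text{and}\qquad
u^+=\left\lceil M^3u\right\rceil/M^3\quad\text{for }u\geq0.
\]
We define $B_q=Z\cup\bigcup_k\{f_k>M\qb\}$ and
\[
g_q=1\ \text{ on }B_q,\qquad g_q=\psi\left(\sqrt{\textstyle\sum_kw_k^+r_k^+}\right)\ \text{ outside }B_q.
\]
As $\psi$ is increasing and at most $1$, we have $t_q\leq g_q\leq1$.

\medskip
\noindent$\bullet$ \emph{The rounding error.} Outside $B_q$ we have $r_k^+\leq M$ for all $k$, so that
\[
\sum_kw_k^+r_k^+-\frac{q}{\qb}=\sum_k(w_k^+-w_k)r_k^++\sum_kw_k(r_k^+-r_k)\leq\frac{KM+1}{M^3}\leq\frac{2K}{M^2}.
\]
The function $\psi$ is $2$-Lipschitz and $\sqrt{v}-\sqrt{u}\leq\sqrt{v-u}$ for $v\geq u\geq0$. Hence $g_q-t_q\leq2\sqrt{2K}/M\leq3K/M$ outside $B_q$, while $g_q-t_q\leq2$ on $B_q$. Each $f_k$ integrates to one, so $\Qb(f_k>M\qb)\leq1/M$ and $\Qb(B_q)\leq K/M$. The inequality $\alpha^2\leq2\beta^2+2(\alpha-\beta)^2$, applied to the square roots of the densities of $P$ and $\Qb$ with respect to $P+\mu$, gives $P(B_q)\leq2\Qb(B_q)+4h^2(P,\Qb)$. Altogether,
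\[
\int(g_q-t_q)\,dP\leq\frac{3K}{M}+2P(B_q)\leq\frac{7K}{M}+8\,h^2(P,\Qb),
\]
and $K/M\leq\Vb/n$.

\medskip
\noindent$\bullet$ \emph{The number of traces.} Fix $x_1,\dots,x_{2n}$. Let $I=\{1,\dots,K\}\times\{1,\dots,2n\}\times\{0,\dots,M^4\}$ and
\[
S_q=\left\{(k,i,j)\in I;\ f_k(x_i)>j\,\qb(x_i)/M^3\right\}.
\]
Suppose $x_i\notin Z$. Then $x_i\in B_q$ if and only if $(k,i,M^4)\in S_q$ for some $k$. If $x_i\notin B_q$, then $M^3r_k^+(x_i)$ is the number of $j$ with $(k,i,j)\in S_q$. Since $g_q=1$ on $Z$, the vector $(g_q(x_i))_{i\leq2n}$ is determined by $S_q$ and $(w_k^+)_{k\leq K}$.

Suppose that the sets $S_q$ shatter $J\subset I$. For each fixed $k$, the points $(x_i,j\,\qb(x_i)/M^3)$ with $(k,i,j)\in J$ are then distinct and shattered by the subgraphs of $\overline{\mcal{F}}_k$, so there are at most $V_k$ of them. Thus $|J|\leq\Vb$. As $|I|=2Kn(M^4+1)\leq4\Vb M^5$, Sauer's lemma shows that there are at most $(4eM^5)^{\Vb}$ distinct sets $S_q$. The rounded weights take at most $(M^3+1)^K\leq(2M^3)^{\Vb}$ values. The number of traces is therefore at most
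\[
\left(8eM^8\right)^{\Vb}\leq(2M)^{8\Vb}\leq e^{8D},
\]
where the last step uses $M\leq Kn/\Vb+1\leq2K\max(1,n/\Vb)$.

\subsection*{Proof of Lemma \ref{lem:symmetrization}}
Let $G(u,v)=(u-v-v^2/8)/21$. We first check that
\begin{equation}
\label{eq:two_points}
\tfrac12\left(e^{G(u,v)}+e^{G(v,u)}\right)\leq1\qquad\text{for all }u,v\in[-1,1].
\end{equation}
Put $a=(u^2+v^2)/16$ and $b=(u-v)(1+(u+v)/16)$. Then $21\,G(u,v)=b-a$, $21\,G(v,u)=-b-a$ and $b^2\leq2(9/8)^2(u^2+v^2)\leq42a$. The left-hand side of (\ref{eq:two_points}) equals
\[
e^{-a/21}\cosh(b/21)\leq\exp\left(-\frac{a}{21}+\frac{b^2}{2\cdot21^2}\right)\leq1.
\]

Now let $\mbf{X}'$ be an independent copy of $\mbf{X}$ and
\[
W=\frac1{21}\sup_{g\in\mcal{G}}\sum_{i=1}^n\left[g(X_i)-\int\left(g+\tfrac18g^2\right)dP_i^*\right].
\]
By Jensen's inequality, applied conditionally on $\mbf{X}$,
\[
\mbb{E}\left[e^W\right]\leq\mbb{E}\left[\sup_{g\in\mcal{G}}\prod_{i=1}^ne^{G(g(X_i),g(X_i'))}\right].
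\]
Swap $X_i$ and $X_i'$ with probability $1/2$, independently for each $i$. This leaves the law of $(\mbf{X},\mbf{X}')$ unchanged, and hence also the right-hand side. Given the $2n$ points before the swaps, the supremum runs over at most $N$ traces, and we bound it by their sum. The expectation of each term over the swaps is a product of $n$ factors of the form (\ref{eq:two_points}), so it is at most one. Therefore $\mbb{E}[e^W]\leq N$, and Markov's inequality gives $\mbb{P}(W>\log N+\xi)\leq e^{-\xi}$.

\end{document}
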